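\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}[1]{\lVert #1\rVert_0}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\Split}{\textnormal{\textsc{SplitSketch}}}
\newcommand{\Fold}{\textnormal{\textsc{FoldSketch}}}

\title{A Short Proof of Linear Set Reconciliation\\ with Small Additive Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
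\maketitle

\begin{abstract}
A linear sketch for set reconciliation has to determine a vector $x\in\F_2^n$ of weight at most $d$ from $Hx$, and so needs about $L(n,d)=\log\sum_{i\le d}\binom ni$ bits. Liu, Xu, Yang, and Zhou recently came within $O(d)+\lambda\log^{O(1)}n$ bits of this bound, with failure probability $2^{-\lambda}$, polylogarithmic updates, and decoding time $d\exp(O((\log\log n)^2))$.

We give a short proof of their theorem in the same model. The proof also lowers the $O(d)$ term to $o(d)$ and the decoding time to $d\log^{O(1)}n$.

The sketch alternates two reductions. \emph{Splitting} brings the sparsity down to $k=\log^{O(1)}n$, and \emph{folding} brings the universe down to $O(k^3)$. Each loses almost nothing against the counting bound. After three rounds, the remaining instances are small enough for exhaustive search.
\end{abstract}

\section{Introduction}

\emph{Set reconciliation} asks two parties to find the symmetric difference of their sets $A,B\subseteq[n]$, given that it has at most $d$ elements. If both apply the same binary matrix $H$ to their indicator vectors, the two results add up to $Hx$, where $x$ indicates $A\triangle B$. The task is then to recover the $d$-sparse vector $x$ from $Hx$. Inserting or deleting an element adds one column of $H$ to the sketch, so the columns should be sparse and easy to compute.

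Counting the possible inputs shows that success probability $1/2$ already requires $L(n,d)-1$ bits, where
\[
L(n,d):=\log\sum_{i=0}^d\binom ni .
\]
Efficient sketches have approached this bound in three ways.

\textbf{1)} Algebraic sketches~\cite{MTZ03,DORS08} take about $d\log n$ bits, roughly $d\log d$ more than necessary.

\textbf{2)} Peeling sketches, such as the Invertible Bloom Lookup Table (IBLT)~\cite{GM11}, have very fast updates. Stuffed IBLTs~\cite{KPW26} come within a factor $1+\delta$ of the bound for fixed $\delta>0$ and $n\ge d^{1+\Omega(1)}$.

\textbf{3)} Liu, Xu, Yang, and Zhou~\cite{LXYZ26} obtain additive redundancy $O(d)$, apart from a term that depends on the failure probability. Their decoder predicts the columns of an array of row encodings one at a time, and a recursive sketch corrects the missing and wrong predictions. The analysis tracks both kinds of prediction through $O(\log\log n)$ levels, using entropy estimates and a potential function.

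This leaves the following question.
\begin{quote}
\emph{Is there an elementary route to additive redundancy, and can it give $d\log^{O(1)}n$ decoding time?}
\end{quote}

\subsection{Our Results}

The answer to both parts is yes. We work in the public-coin model of~\cite{LXYZ26}, recalled in Section~\ref{sec:notation}. For small $n$, read $\log\log\log n$ as $1$.

\begin{theorem}[Main result: Theorem~\ref{thm:main}]
\label{thm:intro}
Let $2\le d\le n$, $0<\eps\le1/2$, and $\lambda=\ceil{\log(1/\eps)}$. Some public-coin $\F_2$-linear sketch of length at most
\[
L(n,d)+O\!\left(\frac{d}{\log\log\log n}\right)+O(\lambda\log^{18}n)
\]
recovers any fixed $x\in\F_2^n$ of weight at most $d$ with probability at least $1-\eps$. Its column weights and update time are $\log^{O(1)}n$, and its worst-case decoding time is $d\log^{O(1)}n$.
\end{theorem}

This contains the main theorem of~\cite{LXYZ26} for all $n,d,\eps$; Table~\ref{tab:compare} compares the two. The exponents have not been optimized, and the improvement is asymptotic.

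\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\toprule
\textbf{Scheme} & \textbf{Bits beyond $L(n,d)$} & \textbf{Update} & \textbf{Decoding}\\
\midrule
\cite{LXYZ26} & $O(d)+\lambda\log^{O(1)}n$ & $\log^{O(1)}n$ & $d\exp(O((\log\log n)^2))$\\
Theorem~\ref{thm:intro} & $o(d)+O(\lambda\log^{18}n)$ & $\log^{O(1)}n$ & $d\log^{O(1)}n$\\
\bottomrule
\end{tabular}
\caption{Bounds for failure probability $2^{-\lambda}$, as $n\to\infty$.}
\label{tab:compare}
\end{table}

\subsection{Technical Overview}

\subsubsection{Splitting reduces the sparsity}

Let $w\approx\log n$, and shuffle the coordinates into rows that hold about $w^{10}$ nonzeros each. Loads this large are well concentrated, so every row can be given the same capacity $k=w^{10}+w^8$. The spare capacity costs $O(d/w)$ bits in total. If each row sketch fails with probability at most $w^{-3}$, then only $O(d/w^3)$ coordinates come out wrong. A sketch that spends $O(w^2)$ bits per error repairs them with another $O(d/w)$ bits.

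The top-level rows of~\cite{LXYZ26} have constant expected load, and predictions are needed there to share capacity between light and heavy rows. Large rows remove this need. In exchange, each row is an instance of the original problem, and its universe may still be huge.

\subsubsection{Folding reduces the universe}

Shuffle a row of length $N$ into $M\approx k^3$ cells. With probability $1-O(1/k)$, its nonzeros land in distinct cells. The cell parities then form a $k$-sparse vector of length $M$ that marks the occupied cells, and we sketch this vector recursively. Once it is known, only the offset of the nonzero within each occupied cell is missing. These are at most $k$ unknowns at \emph{known} locations, so about $k+\log k$ random linear combinations determine them by Gaussian elimination. The length is about
\[
\log\binom Mk+k\log\frac NM\ \le\ \log\binom Nk .
\]

\subsubsection{Three rounds suffice}

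Splitting followed by folding replaces the universe size $n$ by $\log^{O(1)}n$. Three such rounds leave universes of size $(\log\log\log n)^{O(1)}$. There, a random matrix can be decoded in time $O(\log n)$ by trying every input.

\subsection{Related Work}

\paragraph{Additive redundancy.}
The closest work is~\cite{LXYZ26}. From it we take the model and the use of the Cheraghchi--Ribeiro sketch~\cite{CR23} for residual errors and for small $d$. That paper also exploits the fact that an unknown bit at a known location costs about one measurement. We use none of its lemmas.

\paragraph{Concatenation and bucketing.}
Splitting is a sparse form of Forney's code concatenation~\cite{For66}, and repeating concatenation to make brute force cheap is a standard device. Smith~\cite{Smi07} combines a random permutation with concatenated codes to reconcile a constant fraction of differences using $L(n,d)+o(n)$ bits. Stuffed IBLTs~\cite{KPW26} likewise shuffle the universe into parts and pass leftover elements to a small ``backyard'' sketch.

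\paragraph{Parity bitmaps.}
Folding is close to the PBS protocol of Gong et al.~\cite{GLL20}. PBS divides the elements into groups, hashes each group into enough bins to avoid collisions among the differences, and reconciles the bin parities with a BCH code. A further message carries the XOR sums of the differing bins. We replace that message by a fixed erasure code, record only offsets, and treat the parities recursively. Two-level hashing goes back to~\cite{FKS84}, and Belazzougui~\cite{Bel15} reconciles such tables in stages. The contribution here is the observation that splitting and folding can both be made nearly lossless with respect to $L(n,d)$, and can then be alternated.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and states the two published results we use. Section~\ref{sec:construction} defines the sketch, and Section~\ref{sec:counting} records three counting inequalities. Folding is analyzed in Section~\ref{sec:fold}. Section~\ref{sec:split} analyzes splitting and completes the proof.

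\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and conventions}
\label{sec:notation}

Logarithms are binary, $[n]=\{1,\dots,n\}$, $e_i$ is a standard basis vector, and $\wt x=|\supp(x)|$. We allow $d>n$, in which case $L(n,d)=n$.

As in~\cite{LXYZ26}, the machine is a word-RAM whose word size is logarithmic in the original universe size. It has constant-time access to public random bits, to public random permutations and their inverses, and to the expander tables behind Proposition~\ref{prop:cr}. These objects do not count toward the length, and preprocessing does not count toward the time.

\begin{definition}
An \emph{$(n,d,\eps)$-sketch} is a random linear map $H:\F_2^n\to\F_2^\ell$, together with a decoder that knows the randomness, such that each fixed $x$ with $\wt x\le d$ is recovered from $Hx$ with probability at least $1-\eps$. For $R\ge0$, it has \emph{redundancy $R$} if $\ell\le L(n,d)+R$. It has \emph{cost $T$} if the nonzero entries of any column $He_i$ can be listed in time $T$, and the decoder runs in time $dT$ on every string and for all random choices.
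\end{definition}

We call $d$ the \emph{capacity}. The cost bounds both the column weights and the update time. Decoders output vectors as lists of nonzero coordinates. A decoder that would overrun its time bound, or return anything other than a list of at most $d$ coordinates, returns $0$ instead. Thus its output has weight at most $d$ even when it fails.

\subsection{Tools from prior work}

\begin{proposition}[The CR sketch, {\cite[Theorems~5 and~11]{CR23}}]
\label{prop:cr}
For $n\ge2$ and $1\le t\le n$, there is a deterministic $(n,t,0)$-sketch $\CR_{n,t}$ of length $O(t\log^2n)$ and cost $\log^{O(1)}n$.
\end{proposition}

\begin{proposition}[Hoeffding, {\cite[Theorem~1 and Section~6]{Hoe63}}]
\label{prop:hoeffding}
Let $X$ be a sum of at most $s$ values in $\{0,1\}$ that are either independent or sampled uniformly without replacement from a fixed list. For every $u>0$,
\[
\Pr[X\ge\E X+u]\le\exp(-2u^2/s).
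\]
\end{proposition}

\section{Construction}
\label{sec:construction}

All permutations, matrices, and component sketches below are sampled independently. Every stored quantity is an $\F_2$-linear function of the input.

\subsection{The \texorpdfstring{\Split}{SplitSketch} construction}

This reduction builds a sketch with universe $[n]$ and capacity $d$ from \emph{row sketches} of capacity $k$. Its parameters are
\begin{equation}
\label{eq:split-param}
w=\max\{2,\ceil{\log n}\},\quad k=w^{10}+w^8,\quad m=\ceil{d/w^{10}},\quad t=\min\{n,14mw^7\}.
\end{equation}

\paragraph{Encoding.}
Permute the coordinates of $x\in\F_2^n$ uniformly at random. Cut the result into rows $x_1,\dots,x_m$ of fixed lengths $N_1,\dots,N_m\in\{\lfloor n/m\rfloor,\ceil{n/m}\}$. With $H_j$ a row sketch on $\F_2^{N_j}$, store
\[
\bigl(H_1x_1,\ \dots,\ H_mx_m,\ \CR_{n,t}\,x\bigr).
\]

\paragraph{Decoding.}
Decode each row and undo the permutation to get an estimate $\widehat x$. Run the CR decoder on $\CR_{n,t}\,x+\CR_{n,t}\,\widehat x$, and add its output to $\widehat x$.

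\subsection{The \texorpdfstring{\Fold}{FoldSketch} construction}

This reduction builds a sketch with universe $[N]$ and capacity $k\ge2$ from an \emph{inner sketch} of the same capacity on a universe of size at most $2k^3$. If $N\le2k^3$, use the inner sketch on $[N]$ itself. Otherwise set
\[
b=\lfloor\log(N/k^3)\rfloor,\qquad M=\ceil{N/2^b},\qquad r=\ceil{\log k},
\]
so that $k^3\le N/2^b\le M\le2k^3$. Cut $[N]$ into $M$ intervals, called \emph{cells}. Each has size $2^b$, except that the last may be shorter.

\paragraph{Encoding.}
Draw a uniform permutation $\pi$ of $[N]$ and a uniform matrix $G\in\F_2^{(k+r)\times M}$. Let $c(i)\in[M]$ be the cell containing $\pi(i)$, and let $v(i)\in\F_2^b$ be the offset of $\pi(i)$ in that cell, written in binary. The pair $(c(i),v(i))$ determines $i$. For $x\in\F_2^N$, define
\[
y=\sum_{i\in\supp(x)}e_{c(i)}\in\F_2^M,\qquad
V=\sum_{i\in\supp(x)}e_{c(i)}v(i)^{\top}\in\F_2^{M\times b}.
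\]
Thus $y_c$ is the parity of cell $c$, and row $c$ of $V$ is the XOR of the offsets of the nonzeros in that cell. With $H'$ the inner sketch on $\F_2^M$, store $(H'y,\ GV)$.

\paragraph{Decoding.}
Decode $H'y$, and let $C$ be the support of the output. Write $G_C$ for the columns of $G$ indexed by $C$, and solve
\begin{equation}
\label{eq:system}
G_CU=GV,\qquad U\in\F_2^{C\times b}.
\end{equation}
For each $c\in C$, output the coordinate with cell $c$ and offset $U_c$. If there is no unique solution, or some pair $(c,U_c)$ names no coordinate, output $0$.

\subsection{Recursive structure}

For integers $h\ge0$ and $n,d,\lambda\ge1$, the \emph{$h$-round sketch} $\mathcal H_h(n,d,\lambda)$ is given by the first case below that applies. Here $w$ and $k$ are as in~\eqref{eq:split-param}.
\begin{enumerate}
\item \textbf{Direct:} if $d\ge n$, store $x$.
\item \textbf{Exhaustive:} if $h=0$, use a uniform matrix with $\ceil{L(n,d)}+\lambda$ rows, or the identity matrix if that has fewer rows. Decode by searching for a vector of weight at most $d$ with the given sketch.
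\item \textbf{CR:} if $d<\lambda w^{16}$, use $\CR_{n,d}$.
\item \textbf{Recursive:} otherwise use \Split. Each row sketch is a \Fold, whose inner sketch on a universe of size $M$ is $\mathcal H_{h-1}(M,k,\ceil{\log k})$.
\end{enumerate}
The final sketch is $\mathcal H_3(n,d,\lambda)$. The rows of a split have at most two lengths, so only $O(1)$ parameter tuples occur. We precompute their sketch lengths, and then locate any component in memory by arithmetic.

\section{Counting tools}
\label{sec:counting}

The first two inequalities account for splitting, and the third for folding.

\begin{lemma}
\label{lem:counting}
The function $L$ satisfies:
\begin{enumerate}
\item[(a)] $\sum_{j=1}^mL(N_j,k)\le L(N_1+\dots+N_m,\,mk)$;
\item[(b)] $L(n,d+s)\le L(n,d)+s\log(n+1)$ for every integer $s\ge0$;
\item[(c)] $L(M,k)+kb\le L(N,k)+\log(2k+2)$ whenever $M>2k$ and $(M-1)2^b\le N$.
\end{enumerate}
\end{lemma}

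\begin{proof}
For (a), concatenate $m$ vectors of weight at most $k$. For (b), every set of size at most $d+s$ arises from a set of size at most $d$ in $s$ steps, each adding one element or nothing. For (c), every $i\le k$ satisfies $\binom Mi\le\binom Mk=\frac M{M-k}\binom{M-1}k\le2\binom{M-1}k$. Hence
\[
2^{kb}\sum_{i=0}^k\binom Mi\le(2k+2)\binom{M-1}k2^{kb}\le(2k+2)\binom Nk .
\]
The last step counts the $k$-subsets of $[N]$ obtained by choosing $k$ of $M-1$ disjoint cells of size $2^b$ and one element from each.
\end{proof}

\section{Performance of \texorpdfstring{\Fold}{FoldSketch}}
\label{sec:fold}

\begin{lemma}[Folding]
\label{lem:fold}
Let $k\ge2$. Suppose that, for every $M\le2k^3$, the inner sketch is an $(M,k,1/k)$-sketch with redundancy $R$ and cost $T$. Then, for every $N$, \Fold\ is an $(N,k,3/k)$-sketch with redundancy $R+O(\log k\log N)$ and cost $O(T)+(k\log N)^{O(1)}$.
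\end{lemma}

\begin{proof}
We may assume $N>2k^3$.

\emph{Recovery.}
Fix $x$ with $\wt x\le k$. The vector $y$ has weight at most $k$ and depends only on $x$ and $\pi$. Each of the following events has probability at most $1/k$.
\begin{itemize}
\item \emph{Two nonzeros share a cell.} A given pair does so with probability at most $(2^b-1)/(N-1)\le2^b/N\le k^{-3}$, and there are fewer than $k^2$ pairs.
\item \emph{The inner decoder does not return $y$.} Condition on $\pi$ and apply the guarantee for $H'$.
\item \emph{The columns of $G$ indexed by $\supp(y)$ are linearly dependent.} Given $\pi$, these columns have fewer than $2^k$ nonempty subsets, and each subset sums to zero with probability $2^{-k-r}$.
\end{itemize}
Suppose none occurs. Then $C=\supp(y)$ is exactly the set of occupied cells. The rows of $V$ outside $C$ vanish, and its rows in $C$ are the offsets of the nonzeros of $x$. These offsets solve~\eqref{eq:system}, and the solution is unique because $G_C$ has independent columns. The decoder therefore returns $x$.

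\emph{Length.}
By Lemma~\ref{lem:counting}(c), the number of stored bits is at most
\[
L(M,k)+R+(k+r)b\le L(N,k)+R+rb+\log(2k+2).
\]
The last two terms are $O(\log k\log N)$.

\emph{Updates and decoding.}
Toggling coordinate $i$ makes one update to the inner sketch and adds the $(k+r)\times b$ matrix $Ge_{c(i)}v(i)^\top$ to $GV$. Decoding takes one inner call, Gaussian elimination on~\eqref{eq:system} with $|C|\le k$, and at most $k$ evaluations of $\pi^{-1}$.
\end{proof}

\section{\texorpdfstring{\Split}{SplitSketch} analysis and the main theorem}
\label{sec:split}

\subsection{Row errors and residual repair}

\begin{lemma}[Splitting]
\label{lem:split}
Take the parameters in~\eqref{eq:split-param}, with $\lambda\ge1$ and $\lambda w^{16}\le d\le n$. Suppose each $H_j$ is an $(N_j,k,w^{-3})$-sketch with redundancy $R$ and cost $T$. Then \Split\ is an $(n,d,2^{-\lambda})$-sketch with redundancy $O(dR/w^{10}+d/w)$ and cost $O(T)+w^{O(1)}$.
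\end{lemma}

\begin{proof}
The lower bound on $d$ gives
\begin{equation}
\label{eq:split-facts}
m\ge\lambda w^6,\qquad d\le mw^{10}\le2d,\qquad 0\le mk-d\le mw^8+w^{10}\le2mw^8 .
\end{equation}

\emph{Recovery.}
Fix $x$ with $\wt x\le d$. For $I\subseteq[m]$, let $X_I=\sum_{j\in I}\wt{x_j}$ count the nonzeros in the rows of $I$. Since $N_j\le n/m+1$,
\[
\E X_I\le|I|\,(d/m+d/n)\le|I|w^{10}+m .
\]
The positions of the nonzeros are sampled without replacement. By Proposition~\ref{prop:hoeffding}, $X_I$ exceeds its mean by $mw^5$ or more with probability at most $\exp(-2m^2w^{10}/d)\le e^{-2m}$. Hence, except with probability $2^me^{-2m}\le e^{-m}\le e^{-2\lambda}$,
\begin{equation}
\label{eq:loads}
X_I\le|I|w^{10}+2mw^5\qquad\text{for all }I\subseteq[m].
\end{equation}

Fix a permutation satisfying~\eqref{eq:loads}. If $I$ is the set of rows with more than $k=w^{10}+w^8$ nonzeros, then~\eqref{eq:loads} gives $|I|w^8\le2mw^5$, that is, $|I|\le2m/w^3$. The other rows fail independently, each with probability at most $w^{-3}$. By Proposition~\ref{prop:hoeffding}, at most $2m/w^3$ of them fail, except with probability $\exp(-2m/w^6)\le e^{-2\lambda}$.

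Outside these two exceptional events, the set $J$ of wrongly decoded rows has size at most $4m/w^3$. Every row decoder outputs at most $k\le2w^{10}$ coordinates, so~\eqref{eq:loads} applied to $J$ yields
\[
\wt{x+\widehat x}\le X_J+k|J|\le3w^{10}|J|+2mw^5\le14mw^7 .
\]
Thus $\wt{x+\widehat x}\le t$, and the CR decoder recovers $x+\widehat x$. The failure probability is at most $2e^{-2\lambda}\le2^{-\lambda}$.

\emph{Length.}
By Lemma~\ref{lem:counting}(a),(b) and~\eqref{eq:split-facts}, the row sketches take at most
\[
L(n,mk)+mR\le L(n,d)+2mw^8\log(n+1)+mR
\]
bits. The CR sketch takes $O(tw^2)=O(mw^9)$ bits. The redundancy is therefore $mR+O(mw^9)$, and $m\le2d/w^{10}$.

\emph{Updates and decoding.}
An update touches one row sketch and the CR sketch. The row decoders take total time $mkT=O(dT)$ and output $O(d)$ coordinates. Sketching $\widehat x$, decoding the residual, and adding it to $\widehat x$ take time $dw^{O(1)}$, because $t=O(d)$.
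\end{proof}

\subsection{Combining the rounds}

For integers $a\ge2$, let $f(a)=\max\{2,\ceil{\log a}\}$. Let $f_h$ be the $h$-fold iterate of $f$, with $f_0(a)=a$. The function $f$ is nondecreasing, $2\le f(a)\le a$, and $f(a^c)\le cf(a)\le f(a)^c$ for integers $c\ge1$. By iteration, $f_h$ is nondecreasing and
\begin{equation}
\label{eq:iterate}
f_h(a)\le a,\qquad f_h(a^c)\le f_h(a)^c .
\end{equation}

\begin{lemma}[$h$ rounds]
\label{lem:rounds}
Fix $h\ge0$. For all $n\ge2$ and $d,\lambda\ge1$, $\mathcal H_h(n,d,\lambda)$ is an $(n,d,2^{-\lambda})$-sketch with
\[
\text{redundancy }\ O\bigl(d/f_h(n)+\lambda\log^{18}n\bigr)
\quad\text{and cost }\ \log^{O(1)}n+\exp\bigl(f_h(n)^{O(1)}\bigr).
\]
The constants depend only on $h$.
\end{lemma}

\begin{proof}
We use induction on $h$ and go through the four cases of the construction.

The direct case never fails, and has redundancy $0$ and cost $O(1)$. The exhaustive case has redundancy $\lambda+1$ and cost $2^{O(n)}$. Its failure probability is at most $2^{-\lambda}$, since each of the fewer than $2^{L(n,d)}$ wrong candidates matches with probability at most $2^{-L(n,d)-\lambda}$. This settles $h=0$. The CR case never fails, and has length $O(\lambda\log^{18}n)$ and cost $\log^{O(1)}n$.

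In the recursive case, put $g=f_h(n)=f_{h-1}(w)\le w$. Consider an inner sketch on a universe of size $M\le2k^3$. If $M\le k$, it stores its input directly. Otherwise $w\le M\le16w^{30}\le w^{34}$, so $g\le f_{h-1}(M)\le g^{34}$ by monotonicity and~\eqref{eq:iterate}. By induction, every inner sketch is therefore an $(M,k,1/k)$-sketch with redundancy $O(k/g+\log^{19}w)$ and cost $w^{O(1)}+\exp(g^{O(1)})$.

By Lemma~\ref{lem:fold}, each row sketch fails with probability at most $3/k\le w^{-3}$ and has redundancy
\[
O(k/g+\log^{19}w+w\log w)=O(w^{10}/g),
\]
where we used $w^{10}/g\ge w^9$. Lemma~\ref{lem:split} now gives failure probability at most $2^{-\lambda}$ and redundancy $O(d/g+d/w)=O(d/g)$. Both lemmas keep the cost within $w^{O(1)}+\exp(g^{O(1)})$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Main guarantee]
\label{thm:main}
Let $2\le d\le n$, $0<\eps\le1/2$, and $\lambda=\ceil{\log(1/\eps)}$. Then $\mathcal H_3(n,d,\lambda)$ is an $(n,d,\eps)$-sketch of length at most
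\[
L(n,d)+O(d/\log\log\log n)+O(\lambda\log^{18}n).
\]
Its column weights and update time are $\log^{O(1)}n$, and its worst-case decoding time is $d\log^{O(1)}n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rounds} with $h=3$. We have $2^{-\lambda}\le\eps$ and $f_3(n)=\Theta(\log\log\log n)$. Every fixed power of $f_3(n)$ is $o(\log\log n)$, so $\exp(f_3(n)^{O(1)})=O(\log n)$ and the cost is $\log^{O(1)}n$.
\end{proof}

\begin{corollary}[$o(d)$ additive redundancy]
If $\log n\le\log^{O(1)}d$ and $\lambda\le d^{1-\Omega(1)}$, then as $d\to\infty$ the sketch has length at most $L(n,d)+o(d)$, update time $\log^{O(1)}d$, and decoding time $d\log^{O(1)}d$.
\end{corollary}

\begin{proof}
The hypotheses give $\lambda\log^{18}n=o(d)$, and $\log\log\log n\to\infty$ because $n\ge d$.
\end{proof}

\section{AI disclosure}

The construction, proofs, and text of this paper were produced by Claude, an AI system made by Anthropic. The proofs have not been checked by a proof assistant, and none depends on a computation.

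\end{document}
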